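# A MORERA TYPE THEOREM FOR TRANSLATES OF A JORDAN CURVE

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\Gamma$ be a Jordan curve bounding a domain $D$, and put $\Gamma_t=\Gamma+t$, $D_t=D+t$ for $t\in\mathbf R$. Call a real number $y_0$ *regular* if, near each of its points on the line $\operatorname{Im}z=y_0$, the curve is a graph $x=a(y)$ for which $(a(y)-a(y'))/(y-y')$ has a finite limit as $y,y'\to y_0$. Let $Y$ be the set of all other real numbers. For a $C^1$ curve, $Y$ consists of the heights of the horizontal tangents. Our main result is this.

**Theorem.** *Let $I\subset\mathbf R$ be a closed interval, finite or infinite, such that the sets $\bar D_t$, $t\in I$, have no common point. Let $f$ be continuous on $\bigcup_{t\in I}\Gamma_t$ and extend holomorphically from each $\Gamma_t$ into $D_t$. Assume that either*

*(a) $Y$ is at most countable, or*

*(b) $f$ is locally Hölder with an exponent $\alpha$ for which the Hausdorff measure $\mathcal H^{2\alpha}(Y)$ is zero.*

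*Then $f$ is holomorphic in $\bigcup_{t\in I}D_t$.*

Every point of this union lies on one of the curves, so $f$ is defined there. The theorem covers the following cases.

1. $f$ is continuous, and $\Gamma$ is convex, or piecewise real analytic, or piecewise $C^1$ with horizontal tangents at only countably many heights.
2. $\Gamma$ is an arbitrary Jordan curve, and $f$ is Hölder with exponent $\alpha>1/2$.
3. $\Gamma$ is $C^k$ and $\alpha\ge 1/(2k)$, since $\mathcal H^{1/k}(Y)=0$ by Sard's theorem [F, 3.4.3]. For a $C^\infty$ curve, any positive exponent will do.

One would like to drop (a) and (b) altogether, but this is impossible. In Section 2 we give a counterexample with $\Gamma\in C^\infty$ and $f$ continuous. We give another with $f$ Hölder of exponent $1/2$, so case 2 is sharp. In Section 3 we show that the statement for general smooth families of curves is false, even for real analytic $f$ and families arbitrarily close to the translates of a circle.

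For the circle, the theorem is due to Agranovsky and Globevnik [AG] and Ehrenpreis [E] when $f$ is real analytic. Tumanov [T1] proved it for continuous $f$, treating also ellipses and certain lenses. In [T2] he obtained the sharp range of $t$ and allowed more general families of circles.

Globevnik [G] proved the result for continuous $f$ when $\Gamma$ is real analytic, symmetric about a vertical line, and the first and last translates are disjoint. He left open whether the symmetry can be removed.

Lawrence [L1], [L2] treated $L^p$ functions for circles, ellipses and certain perturbations of ellipses. In [L2] he asked whether the strip theorem holds for a $C^2$ strictly convex curve. Case 1 answers both his question and Globevnik's.

Agranovsky [A] treated real analytic functions on regular real analytic families of Jordan domains whose closures have no common point. He suggested that differentiability should suffice. By Section 3, it does not.

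As in [T1], we identify the two ends of each horizontal chord of $D$. In place of a reflection and a CR manifold we use an area estimate, which needs neither symmetry nor analyticity. It is a quantitative form of the argument principle as used in [BW] and [A]. Step 4 below is a dual version of Lewy's argument [Le], which was applied to this problem in [T2] and [G].

We do not describe all curves that work for continuous $f$, and we do not know whether the exponent in case 3 is the best possible.

## 1. Proof of the main result

We write $z=x+iy$ and $w=u+iv$. By compactness we may assume $I=[-r,r]$. A *chord* is a component of the intersection of $\bar D$ with a horizontal line. The condition on $I$ says that every chord is shorter than $2r$. Extend $f$ to a continuous function on $\mathbf C$, Hölder in case (b).

*Step 1.* We average the extensions of $f$.

Let $f_t$ be the extension of $f|_{\Gamma_t}$ to $\bar D_t$, and put $F(w,t)=f_t(w+t)$. Then $F$ is holomorphic in $w\in D$. By the maximum principle it is continuous on $\bar D\times I$.

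Call a function $\psi$ on $\bar D\times\mathbf R$ *admissible* if it has compact support in $\bar D\times(-r,r)$ and every point of $\bar D$ has a relative neighborhood in which
$$\psi(w,t)=\psi_0(w+t)\quad\text{for all }t\in\mathbf R,$$
with some $\psi_0\in C_c^\infty(\mathbf C)$ depending on the neighborhood. These functions form a linear space. The derivative $\bar\partial\psi=\partial\psi/\partial\bar w$ is continuous on $\bar D\times\mathbf R$. Put
$$\Phi(w)=\int\psi(w,t)F(w,t)\,dt,\qquad \phi(w)=\int\psi(w,t)f(w+t)\,dt .$$
Both functions are continuous on $\bar D$, and they agree on $\Gamma$. The function $\Phi$ is smooth in $D$, and
$$|\bar\partial\Phi|=\Big|\int\bar\partial\psi\,F\,dt\Big|\le C\sup|\bar\partial\psi|, \tag{1}$$
with $C$ independent of $\psi$. Locally
$$\phi(w)=\int\psi_0(x+iv)f(x+iv)\,dx \tag{2}$$
is a function of $v$ alone. Hence $\phi$ is constant on every chord. Since every chord meets $\Gamma$, we get $\phi(\bar D)=\Phi(\Gamma)$.

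*Step 2.* We show that $\Phi(\Gamma)$ has zero area.

Consider first the points of $\Gamma$ whose heights lie in $Y$. By (2), their image is countable in case (a). In case (b) the functions (2) are Hölder in $v$ with exponent $\alpha$, so they map $Y$ to sets of zero area.

Now take a point of $\Gamma$ of regular height $y_0$. We shall prove that near this point $\Phi|_\Gamma$ is a Hölder function of $y$ with exponent $5/8$. The corresponding arc then has an image of zero area, and countably many such arcs cover all points of regular height.

Our point is an end of a horizontal segment whose interior lies in $D$ and whose other end lies on $\Gamma$. Near the left and right ends, $\Gamma$ is parametrized by $z_-(y)=a_-(y)+iy$ and $z_+(y)=a_+(y)+iy$. For $y$ near $y_0$ the segment $[z_-(y),z_+(y)]$ lies in $\bar D$, so $\Phi(z_-(y))=\Phi(z_+(y))$.

Let $m_\pm=a_\pm'(y_0)$, and fix a small $\delta>0$. Keeping $a_\pm$ unchanged near $y_0$, extend them to Lipschitz functions on $\mathbf R$ with $|a_\pm'-m_\pm|\le\delta$. Put
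$$\Omega_+=\{x<a_+(y)\},\qquad \Omega_-=\{x>a_-(y)\}.$$
Choose $\eta\in C_c^\infty(\mathbf R)$ equal to 1 near $y_0$, and $\chi_\pm\in C_c^\infty(\mathbf C)$ with $\chi_\pm(z_\pm(y))=\eta(y)$. Take the supports so small that $\Omega_\pm\cap\operatorname{supp}\chi_\pm\subset D$. The functions $\chi_\pm\Phi$ on $\Omega_\pm$ have bounded $\bar\partial$ and the same boundary function $\varphi(y)=\eta(y)\Phi(z_\pm(y))$. Define
$$S_\pm\varphi(y)=\frac1{\pi i}\,\mathrm{p.v.}\!\int\frac{\varphi(s)z_\pm'(s)\,ds}{z_\pm(s)-z_\pm(y)} .$$
The Cauchy–Pompeiu and Plemelj formulas give, almost everywhere,
$$\varphi=\tfrac12\varphi\pm\tfrac12S_\pm\varphi+T_\pm\circ z_\pm ,$$
where $T_\pm$ are Cauchy transforms of bounded functions with compact support. Adding the two identities, we obtain
$$\varphi-\tfrac12(S_+-S_-)\varphi=T_+\circ z_++T_-\circ z_- . \tag{3}$$
The functions $T_\pm$ are Hölder with every exponent less than 1, and are holomorphic and zero at infinity. So the right side of (3) belongs to the Sobolev space $W^{3/4,8}(\mathbf R)$.

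We use Calderón's theorem [C], [CMM] in the following form: for $1<p<\infty$, the operators $S_\pm$ are bounded on $L^p(\mathbf R)$, and as $\delta\to0$ they converge in operator norm to the corresponding operator for a straight line. That operator has kernel $1/(\pi i(s-y))$, whatever the slope. Since $(S_\pm\varphi)'=z_\pm'S_\pm(\varphi'/z_\pm')$, the same convergence holds on $W^{1,p}$, and by interpolation on $W^{3/4,p}$.

Thus for small $\delta$ the norm of $S_+-S_-$ is less than 1 on both $L^8$ and $W^{3/4,8}$. Solving (3) by the Neumann series, we find $\varphi\in W^{3/4,8}\subset C^{5/8}$, as required.

*Step 3.* We show that for any $w_1,w_2\in D$,
$$|\Phi(w_1)-\Phi(w_2)|\le C\sup|\bar\partial\psi|, \tag{4}$$
with $C$ independent of $\psi$.

By Step 2 and Sard's theorem, almost every $q\in\mathbf C$ is a regular value of $\Phi$ outside $\Phi(\Gamma)$. The map $\phi$ omits such a value and agrees with $\Phi$ on $\Gamma$. So the degree of $\Phi$ over $q$ is zero: the Jacobian $|\partial\Phi|^2-|\bar\partial\Phi|^2$ is positive at as many preimages of $q$ as it is negative.

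By the area formula, the positive and negative parts of the Jacobian have equal integrals over $D$. The negative part is at most $|\bar\partial\Phi|^2$, so both integrals are finite, and
$$\|\partial\Phi\|_{L^2(D)}=\|\bar\partial\Phi\|_{L^2(D)} .$$

Let $T$ be the Cauchy transform of $\bar\partial\Phi$ over $D$, so that $\Phi-T$ is holomorphic in $D$. We have $|T|\le C\sup|\bar\partial\Phi|$ and $\|\partial T\|_{L^2(\mathbf C)}=\|\bar\partial\Phi\|_{L^2(D)}$. Hence
$$\|(\Phi-T)'\|_{L^2(D)}\le2\|\bar\partial\Phi\|_{L^2(D)}.$$
This bounds $(\Phi-T)'$ on a fixed path from $w_1$ to $w_2$, and (4) follows from (1).

*Step 4.* We compare the extensions along a chord.

For a nonempty $Q\subset\bar D$ put $J(Q)=(\sup_Qu-r,\ \inf_Qu+r)$. Let $c$ be a chord at height $y_0$, and let $w_1,w_2\in c\cap D$. We claim that
$$f_{z-w_1}(z)=f_{z-w_2}(z)\quad\text{for } z=x+iy_0,\ x\in J(c). \tag{5}$$

By (4) and the Hahn–Banach theorem, there is a measure $\nu$ on $\bar D\times I$ such that
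$$\Phi(w_1)-\Phi(w_2)=\int\bar\partial\psi\,d\nu$$
for all admissible $\psi$.

Let $B$ be an open interval, and let $Q$ be relatively open and closed in $\bar D\cap\{v\in B\}$. Denote by $R_Q$ the rectangle $J(Q)\times B$. Denote by $\nu_Q$ the image of $\nu|_{Q\times I}$ under $(w,t)\mapsto w+t$, restricted to $R_Q$. If $\psi_0\in C_c^\infty(R_Q)$, then $1_Q(w)\psi_0(w+t)$ is admissible.

If $Q$ misses $c$, it follows that $\int\bar\partial\psi_0\,d\nu_Q=0$. By Weyl's lemma, $\nu_Q$ is then a holomorphic function in $R_Q$. Otherwise $Q\supset c$, and
$$\int\bar\partial\psi_0\,d\nu_Q=\int_{y=y_0}\psi_0(z)\big(f_{z-w_1}(z)-f_{z-w_2}(z)\big)\,dx . \tag{6}$$

Take the intervals $B_n=(y_0+(n-1)\delta,\ y_0+(n+1)\delta)$, $n\in\mathbf Z$. Call the components of $\bar D\cap\{v\in B_n\}$ *pieces of index $n$*. They are relatively open, because $\bar D$ is homeomorphic to a closed disc.

For small $\delta$, every piece $Q$ has $J(Q)\ne\emptyset$. Indeed, otherwise a Hausdorff limit of closures of pieces would be a horizontal segment in $\bar D$ of length at least $2r$. In the same way, if $Q_0$ is the piece containing $c$, then $J(Q_0)$ exhausts $J(c)$ as $\delta\to0$. No other piece meets $c$.

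Cover $\bar D$ by finitely many pieces. Regard them as the vertices of a graph whose edges are their nonempty pairwise intersections. Adjacent vertices have consecutive indices, and no three pieces meet. The pieces are open and connected and $\bar D$ is simply connected, so the graph is a tree. We take $Q_0$ as its root.

An edge $E$ between indices $n$ and $n+1$ is open and closed in $\bar D\cap\{v\in B_n\cap B_{n+1}\}$ and misses $c$. So $\nu_E$ is holomorphic in $R_E$.

Let $Q$ be a vertex of index $n$. By compactness, the points of $Q$ with height close to $\sup B_n$ are covered by the vertices of index $n+1$. Therefore, near the upper side of $R_Q$,
$$\nu_Q=\sum\nu_E , \tag{7}$$
where $E$ runs over the edges from $Q$ to vertices of index $n+1$. An empty sum is zero. The same holds near the lower side, with $n-1$ in place of $n+1$.

We prove that all $\nu_E$ vanish, by induction from the leaves. Let $Q\ne Q_0$, let $E_0$ be its edge toward the root, and suppose $\nu_E=0$ for its other edges. On the side of $R_Q$ opposite to $E_0$, (7) gives $\nu_Q=0$. Since $\nu_Q$ is holomorphic, it vanishes throughout $R_Q$. On the remaining side, (7) now shows that $\nu_{E_0}$ vanishes on an open set, and hence throughout $R_{E_0}$.

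Consequently $\nu_{Q_0}$ vanishes near both horizontal sides of $R_{Q_0}$. By (6) it is holomorphic off the line $y=y_0$, so it is a measure carried by that line. Apply (6) to $\psi_0=(y-y_0)\chi$ with $\chi\in C_c^\infty(R_{Q_0})$. This gives $\int\chi\,d\nu_{Q_0}=0$, so $\nu_{Q_0}=0$. The right side of (6) therefore vanishes for all $\psi_0$. Letting $\delta\to0$ proves (5).

*Step 5.* We show that $f_t=f$ in $D_t$.

Only countably many horizontal lines contain a segment of $\Gamma$. So there is a chord $c=[a,b]+iy_0$, $a<b$, in which $c\cap D$ is dense.

Let $|t_0|<r$. The interval $(a+t_0,b+t_0)$ meets $J(c)=(b-r,a+r)$. Hence there is $w_0\in c\cap D$ with $\operatorname{Re}w_0+t_0\in J(c)$. By (5), $f_t=f_{t_0}$ on a small horizontal segment about $w_0+t_0$ for all $t$ near $t_0$.

Any $z\in D_{t_0}$ lies, together with this segment, in a domain relatively compact in $D_{t_0}$. By the uniqueness theorem, $f_t(z)=f_{t_0}(z)$ for $t$ near $t_0$. Thus $t\mapsto f_t(z)$ is locally constant as long as $|t|<r$ and $z\in D_t$.

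Finally, let $t_0\in I$ and $z\in D_{t_0}$. There is $s\in I$ with $z\notin\bar D_s$. Move $t$ from $t_0$ toward $s$ until the first value $t_1$ with $z\in\Gamma_{t_1}$. By the continuity of $F$, we have $f_{t_0}(z)=f_{t_1}(z)=f(z)$. The theorem is proved.

**Remark.** In the condition on $I$, the closed domains cannot be replaced by the open ones. For the unit circle the condition means $r>1$. As noted in [G], the function $z^2/\bar z$ extends holomorphically from all circles $|z-t|=1$ with $|t|\le1$. This function is Lipschitz and is not holomorphic.

## 2. Counterexamples for other curves

Some hypothesis such as (a) or (b) is needed, even in the infinite strip.

**Theorem′.** *There are a Jordan curve $\Gamma$ and a nonconstant continuous function $f$ of $y$ alone that extends holomorphically from every $\Gamma_t$, $t\in\mathbf R$. One can arrange either that $\Gamma$ is a $C^\infty$ curve, or that $f$ is Hölder with exponent $1/2$.*

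*Proof.* We use Uy's theorem [U]: for a compact set $K$ of positive area, there is a nonconstant bounded holomorphic function on $\mathbf C\setminus K$ satisfying a Lipschitz condition.

*Step 1.* We construct an arc of positive area, following Osgood [O].

Put
$$s_n=2^{-n-1}\frac{n+2}{n+1},\qquad \gamma_n=s_{n-1}-2s_n=\frac{2^{-n}}{n(n+1)} .$$
Start with the chain $A_0$ of three links: the segment $[-1,0]$, the square $[0,1]^2$, and the segment $[1,2]$. The chain enters and leaves the square at adjacent vertices.

To pass from $A_{n-1}$ to $A_n$, view each square so that it is entered at the lower left vertex and left at the lower right one. Replace it by its four corner squares of side $s_n$, in the order lower left, upper left, upper right, lower right. Join them by three segments of length $\gamma_n$. The first runs along the left side of the old square, the second along the line of the bases of the two upper squares, and the third along the right side.

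Each new square is again entered and left at adjacent vertices. Nonconsecutive links of $A_n$ are disjoint. They are unions of cells and edges of a rectangular grid with spacing at least $\gamma_n$, so their distance is at least $\gamma_n$.

The intersection $A=\bigcap A_n$ is a Jordan arc. It consists of a Cantor set $K$ of area $1/4$ and of the segments, whose union is dense in $A$. Near an interior point of a segment, $A$ coincides with that segment. Let $U$ be Uy's function for $K$, extended by continuity to the Riemann sphere.

*Step 2.* We obtain a counterexample from a parametrization of $A$.

Let $W$ map the unit disc $\Delta$ conformally onto the complement of $A$ in the sphere, with $W(0)=\infty$. Opening the slit by a square root and applying Carathéodory's theorem, we see that $W$ is continuous on $\bar\Delta$. Moreover, two complementary arcs of $b\Delta$ are each mapped homeomorphically onto $A$.

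By reflection, $W$ is holomorphic at the preimages of interior points of the segments, with $W'\neq0$ there. It is also holomorphic at the preimages of the two ends of $A$.

Let $\rho:A\to\mathbf R$ be continuous and strictly increasing along $A$, and suppose that $h=\rho\circ W$ is Dini continuous on $b\Delta$. Then $h=\operatorname{Im}G$ on $b\Delta$ for some $G\in C(\bar\Delta)$ holomorphic in $\Delta$.

The map $G$ is injective on $b\Delta$, by the usual argument for maps convex in one direction. Suppose it takes a value $p$ twice. Then $G(b\Delta)$ consists of two loops on opposite sides of the horizontal line through $p$, each meeting the line only at $p$. The winding number about every other point of the line is zero. So $G(\Delta)$ meets the line at most at $p$. This is impossible for a domain with points on both sides of the line.

Thus $\Gamma=G(b\Delta)$ is a Jordan curve, and $G$ is a homeomorphism of $\bar\Delta$ onto $\bar D$. The function $U\circ W\circ G^{-1}$ is continuous on $\bar D$, holomorphic in $D$, and nonconstant. On $\Gamma$ it equals
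$$f(x+iy)=U(\rho^{-1}(y)).$$
So $f$ is nonconstant. Being independent of $x$, it extends holomorphically from every $\Gamma_t$.

*Step 3.* We choose $\rho$ so that $\Gamma$ is smooth.

Let $\rho_0$ be smooth on $[-1,0]$, with positive derivative on $[-1,-1/2)$, and constant on the rest of $A$. Then $h_0=\rho_0\circ W$ is $C^\infty$, and so is a holomorphic function $G_0$ on $\bar\Delta$ with $\operatorname{Im}G_0=h_0$ on $b\Delta$.

We have $G_0'\ne0$ on $b\Delta$. At the points where $h_0$ attains its maximum or minimum, this follows from Hopf's lemma. At all other points the tangential derivative of $h_0$ is nonzero.

Choose closed intervals $\sigma_m$, $m\ge1$, in the interiors of the segments, so that their union is dense in $A$. Let $\rho_m$ be 0 before $\sigma_m$, be 1 after it, increase strictly on it, and be smooth on the segment containing it. The corresponding functions $G_m$ are $C^\infty$ on $\bar\Delta$.

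If $\epsilon_m>0$ decrease fast enough, then $G=G_0+\sum\epsilon_mG_m$ converges in $C^\infty(\bar\Delta)$ and has $G'\ne0$ on $b\Delta$. The function $\rho=\rho_0+\sum\epsilon_m\rho_m$ is strictly increasing. Step 2 now gives a $C^\infty$ curve.

*Step 4.* We choose $\rho$ so that $f$ is Hölder with exponent $1/2$.

Let $\mu$ be the measure on $A$ equal to area on $K$, and to $|L|$ times arc length on each segment $L$. Every square of $A_n$ has measure between $4^{-n-1}$ and $C4^{-n}$. Let $\rho(p)$ be the measure of the part of $A$ preceding $p$. Writing $[p,q]$ for a subarc, we claim that
$$|p-q|^2\le C\mu([p,q]),\qquad \operatorname{diam}[p,q]+\mu([p,q])\le C|p-q|^{9/10}. \tag{8}$$

Suppose $[p,q]$ does not contain the whole part of $A$ in any square of $A_n$. Then it lies in two squares of $A_n$ and a portion of one segment. The length $\lambda$ of that portion satisfies $\lambda^2\le\mu([p,q])$. Therefore $|p-q|\le3s_n+\mu([p,q])^{1/2}$.

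If $n$ is the largest integer with this property, then $\mu([p,q])\ge4^{-n-2}$, and the first inequality follows. If all $n$ have the property, let $n\to\infty$. If none has it, then $\mu([p,q])\geq1/4$ and there is nothing to prove.

For the second inequality we may assume $\gamma_{n+1}\le|p-q|<\gamma_n$ for some $n\ge1$. Then $p$ and $q$ lie in the same or in consecutive links of $A_n$. So the left side is at most $C2^{-n}\le C\gamma_{n+1}^{9/10}$.

By the first inequality in (8), $U\circ\rho^{-1}$ is Hölder with exponent $1/2$. It remains to check that $h$ is Dini continuous. Near the preimages of the ends of $A$ this is clear.

For $\zeta_0\in b\Delta$ outside fixed neighborhoods of these two points and for small $s$, let $d(s)$ be the diameter of $W(\Delta\cap\{|\zeta-\zeta_0|<s\})$. Let $\ell(s)$ be the length of $W(\Delta\cap\{|\zeta-\zeta_0|=s\})$. The Cauchy–Schwarz inequality gives
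$$\int_{s^2}^s\ell(\sigma)^2\,\frac{d\sigma}\sigma\le\pi^2d(s)^2 .$$
So $\ell(\sigma)\le\pi d(s)(\log1/s)^{-1/2}$ for some $\sigma\in(s^2,s)$. The boundary of $\Delta\cap\{|\zeta-\zeta_0|<\sigma\}$ is mapped to a curve of length $\ell(\sigma)$ together with the subarc of $A$ between its ends. By (8) and the maximum principle,
$$d(s^2)\le C\big(d(s)(\log1/s)^{-1/2}\big)^{9/10}.$$

A bound $d(s)=O((\log1/s)^{-b})$ thus improves to one with $b$ replaced by $\frac9{10}(b+\frac12)$. Starting from $b=0$, we reach $b>2$ in finitely many steps, uniformly in $\zeta_0$. By (8), the modulus of continuity of $h$ is $O((\log1/s)^{-9/5})$. This satisfies the Dini condition, and Theorem′ is proved.

## 3. A counterexample for other families

The theorem for translates of a circle does not survive small smooth perturbations of the family.

**Theorem″.** *Let $k\ge1$ and $0<\epsilon<1$. There are $a>0$ and rational functions $P_t$, univalent on $\bar\Delta$ and depending $C^\infty$ smoothly on $t\in\mathbf R$, with the following properties. The function $P_t(\zeta)-\zeta-t$ and its derivatives in $(\zeta,t)$ of order at most $k$ are less than $\epsilon$ in modulus on $\bar\Delta\times\mathbf R$. The nonholomorphic function*
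$$f(z)=\bar z\,\sin(\pi z/a)$$
*extends holomorphically from every curve $P_t(b\Delta)$.*

For $k\geq2$ and small $\epsilon$, these curves are real analytic and strictly convex.

*Proof.* The domains $P_t(\Delta)$ are quadrature domains, so $\bar z$ extends meromorphically from their boundaries (see [AS]). We arrange that all the poles lie in the fixed set $a\mathbf Z$.

Choose $\eta\in C_c^\infty(\mathbf R)$ with $\sum_l\eta(\tau-l)=1$. Let $L_{l,j}$ be the Lagrange basis polynomials for the nodes $j=l,\dots,l+k$, and put $L_{l,j}=0$ for other $j$. The real functions $c_j(\tau)=\sum_l\eta(\tau-l)L_{l,j}(\tau)$ are smooth and compactly supported. They satisfy $c_j(\tau)=c_0(\tau-j)$ and
$$\sum_jc_j(\tau)=1,\qquad\sum_jc_j(\tau)(j-\tau)^m=0\quad(1\le m\le k). \tag{9}$$

Consider the following system for real unknowns $\beta_j$:
$$\beta_j\sum_l\frac{c_l(\tau)}{1-a^2\beta_l\beta_j}=j-\tau . \tag{10}$$
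For $\tau\in[-1,2]$ we take the finitely many indices $j$ for which $c_j$ is not identically zero on this interval. When $a=0$, the system reads $\beta_j=j-\tau$. By (9), these values satisfy (10) up to $O(a^{2k+2})$. The implicit function theorem gives, for small $a$, a unique nearby solution. It is smooth in $(\tau,a)$, and $\beta_j=j-\tau+O(a^{2k+2})$.

With $\tau=t/a$, put
$$P_t(\zeta)=t+\sum_j\frac{c_j(\tau)\,\zeta}{1-a\beta_j\zeta}.$$
Indices with $c_j(\tau)=0$ affect neither $P_t$ nor the remaining equations in (10). By uniqueness, $P_{t+a}=P_t+a$ wherever both sides are defined. This relation extends the family smoothly to all $t\in\mathbf R$.

Expanding in powers of $a$ and using (9), we get
$$P_t(\zeta)=t+\zeta+a^{k+1}R(\zeta,t/a,a),$$
where $R$ is smooth for $|\zeta|\le2$ and 1-periodic in its second argument. The derivatives of the last term of order at most $k$ are therefore $O(a)$. For small $a$ this gives the required bounds. In particular $|P_t'-1|<1$, so $P_t$ is univalent on $\bar\Delta$.

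On $|\zeta|=1$ we have
$$f(P_t(\zeta))=\Big(t+\sum_j\frac{c_j(\tau)}{\zeta-a\beta_j}\Big)\sin\frac{\pi P_t(\zeta)}a .$$
The first factor has only simple poles, located among the points $a\beta_j$. By (10), $P_t(a\beta_j)=aj$, so the second factor vanishes at each of them. The right side is thus holomorphic on $\bar\Delta$, and its composition with $P_t^{-1}$ is the required extension. Theorem″ is proved.
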